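\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\JS}{\operatorname{JS}}
\newcommand{\Pe}{\mathcal P_\epsilon}

\begin{document}

\title{The entropy threshold for Markovian riffle shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider riffle shuffles in which a Markov chain decides which pack releases the next card, as in the clumpy and dealer shuffles. For every positive doubly stochastic chain, with entropy rate $h$, we show that $(\log n)/h$ shuffles are asymptotically necessary and sufficient to bring a deck of $n$ cards within $o(n)$ cards of a uniform deck, and to reduce its relative entropy to $o(n)$.
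\end{abstract}

\maketitle

\section{Introduction}
This paper is about riffle shuffles performed by hands that have memory. A riffle of $n$ cards is recorded by a word $w_1\dots w_n$ in the letters $1,2$. The deck is cut so that the top pack has as many cards as there are $1$'s, and the $x$-th card of the new deck is taken from pack $w_x$. In the Gilbert--Shannon--Reeds (GSR) model the letters are independent and fair. In the \emph{Markovian model}, $w_1$ is fair and each later letter repeats its predecessor with probability $p$. For $p>1/2$ the cards fall in clumps. For $p<1/2$ they tend to alternate, as they do for a skilled dealer.

Bayer and Diaconis \cite{BD} proved that the GSR shuffle has a total variation cutoff at $\frac32\log_2n$. Chen and Saloff-Coste \cite{CS} extended this to a random number of packs. Lalley \cite{L00} and Sellke \cite{S} treated biased cuts, and Sellke, Shi and Wang \cite{SSW} treated general cuts. In all these works the interleaving is uniform once the cut is given, and \cite{SSW} singles out the removal of this assumption as the main remaining challenge.

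The Markovian model is the standard test case; see \cite{D,DF} for background and \cite{J} for a recent account. For another dependent interleaving, the Thorp shuffle, the order $\log n$ was recently obtained when $n$ is a power of two \cite{O}. For the Markovian model, the best upper bound we know of in the literature is the following.

\begin{theorem}[Jonasson and Morris \cite{JM}]
For each fixed $p\in(0,1)$, the total variation mixing time of the Markovian riffle shuffle is $O(\log^4n)$.
\end{theorem}

There is an obvious lower bound. With natural logarithms, put
\[
h=-p\log p-(1-p)\log(1-p).
\]
One shuffle has entropy about $nh$, and a uniform deck has entropy about $n\log n$. So at least $(\log n)/h$ shuffles are needed. For the GSR shuffle, the entropy of the deck does grow at the maximal rate until it is nearly saturated. This was observed by Trefethen and Trefethen \cite{TT} and proved by Stark, Ganesh and O'Connell \cite{SGO}; see Lalley \cite{L99} for entropy bounds in other riffle models.

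When $p\ne1/2$ there is a real difficulty. During the first $\log_2n$ shuffles or so, the words can essentially be read off from the deck, so no entropy is wasted. At that point the deck has only a fraction $h/\log2$ of the entropy it needs, and there is no formula for what happens afterwards. We prove that the entropy bound is nevertheless attained, for every $p$. Here is the simplest form of the result.

\begin{theorem}\label{th-intro}
Fix $p\in(0,1)$ and $\theta\in(0,1)$, and apply $k=k_n$ Markovian shuffles to a deck of $n$ cards.
\begin{itemize}
\item[(1)] Suppose $k\ge(1+\theta)(\log n)/h$. Then the relative entropy of the deck with respect to the uniform distribution is $o(n)$. The deck can be coupled with a uniform deck so that, with probability tending to $1$, the two agree in all but $o(n)$ positions.
\item[(2)] Suppose $k\le(1-\theta)(\log n)/h$. Then the relative entropy is $n(\log n-kh)+o(n\log n)$. Under any coupling with a uniform deck, the two differ in more than $\theta n/2$ positions with probability tending to $1$.
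\end{itemize}
\end{theorem}

In particular, clumpy and dealer shuffles with parameters $p$ and $1-p$ randomize the bulk of the deck equally fast, and the GSR shuffle is the fastest of the family. The theorems of Section \ref{sec-main} go further in three ways. They allow any bounded number of packs. They allow the rule to change from one shuffle to the next, which covers randomized shuffles in the spirit of \cite{CS}. They also bound the window of the transition and the number of exceptional cards.

We do not prove a cutoff in total variation, and the exceptional cards cannot simply be dropped from Theorem \ref{th-intro}. For $p=1/2$ our threshold is $\log_2n$, while total variation needs $\frac32\log_2n$ shuffles. What we show is that any delay beyond the entropy bound can be repaired by moving a vanishing fraction of the cards.

The main step of the proof is an inequality with a sharp constant (Lemmas \ref{L:new} and \ref{L:old}). The letters received by the cards in a new shuffle can be predicted only through pairs of cards that are already known to be close together. Each such pair accounts for at most $\log2-h$ units of information about the new letters, but reveals almost a whole letter in each of many older shuffles. Information therefore drifts towards the oldest letters, where it is destroyed.

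Three ingredients come from earlier work. The hiding of a planted set in Lemma \ref{L:new} is modelled on the second moment proof of the spread lemma by Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}. Revealing variables in a random order is a standard device; see \cite{R}. Lemma \ref{L:local} is a local version of the entropy method of Morris \cite{Mo}.

\section{Distances and cutoff}
A deck is a bijection $\pi$ from positions to cards, both labelled by $1,\dots,n$. We write $H$ for Shannon entropy and $U_n$ for the uniform distribution on decks. The relative entropy of a distribution $Q$ on decks is
\[
D(Q)=\sum_\pi Q(\pi)\log\bigl(n!\,Q(\pi)\bigr)=\log n!-H(Q).
\]
For a random deck $\pi$, $D(\pi)$ is the relative entropy of its law. For $\delta\in[0,1)$, set
\[
\Delta_\delta(Q)=\min\PP\bigl(\pi\text{ and }\pi'\text{ differ in more than $\delta n$ positions}\bigr),
\]
where the minimum is over all couplings of $\pi\sim Q$ and $\pi'\sim U_n$. Thus $\Delta_0$ is the total variation distance. Neither $D$ nor $\Delta_\delta$ increases when the deck is shuffled further. The next definition adapts \cite[Definition 2.2]{CS} to these two quantities.

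\begin{definition}\label{def-cut}
Let $Q_n^t$ be the law of a deck of $n$ cards at time $t$, and let $b_n=o(t_n)$. Times are rounded down in the discrete case. The family has a $(t_n,b_n)$ \emph{cutoff up to $\delta_nn$ cards} if
\[
\lim_{r\to\infty}\limsup_{n\to\infty}\Delta_{\delta_n}(Q_n^{t_n+rb_n})=0,
\qquad
\lim_{r\to\infty}\liminf_{n\to\infty}\Delta_{\delta_n}(Q_n^{t_n-rb_n})=1.
\]
It has a $(t_n,b_n)$ \emph{cutoff in entropy per card} if the same holds with $D/n$ in place of $\Delta_{\delta_n}$ and $\infty$ in place of $1$.
\end{definition}

We call a sequence $(\delta_n)$ \emph{admissible} if, for large $n$,
\[
\exp\{-\tfrac14(\log n)^{1/100}\}\le\delta_n\le(\log n)^{-1/10}.
\]

\section{Cutoffs for Markovian riffle shuffles}\label{sec-main}
A \emph{rule} is a doubly stochastic $d\times d$ matrix $P$ with positive entries, where $d\ge2$. Its entropy rate is
\[
h(P)=-\frac1d\sum_{a,b=1}^dP(a,b)\log P(a,b).
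\]
To perform a $P$-shuffle, sample a stationary Markov chain $w_1,\dots,w_n$ with transition matrix $P$. Cut the deck into $d$ consecutive packs, the size of pack $a$ being the number of occurrences of $a$ in $w$. For $x=1,\dots,n$, fill position $x$ of the new deck with the top remaining card of pack $w_x$.

Fix $\epsilon\in(0,1/2]$, and let $\Pe$ be the set of rules whose entries are all at least $\epsilon$. Let $P_1,\dots,P_k\in\Pe$ be arbitrary; they may depend on $n$. Let $Q$ be the law of an ordered deck after independent shuffles with these rules, and put
\[
S=h(P_1)+\dots+h(P_k).
\]

\begin{theorem}\label{th-ent}
There is $n_0=n_0(\epsilon)$ such that the following hold for all $n\ge n_0$.
\begin{itemize}
\item[(1)] $\bigl|D(Q)-n(\log n-S)_+\bigr|\le n(\log n)^{9/10}$.
\item[(2)] If $S\ge\log n+(\log n)^{9/10}$, then $D(Q)\le n\exp\{-(\log n)^{1/100}\}$.
\end{itemize}
\end{theorem}

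\begin{theorem}\label{th-coup}
There are $n_0$ and $C$, depending only on $\epsilon$, such that the following hold for all $n\ge n_0$ and $\delta\in(0,1)$.
\begin{itemize}
\item[(1)] If $S\ge\log n+(\log n)^{9/10}$, then $\Delta_\delta(Q)\le2\delta^{-1}\exp\{-\frac12(\log n)^{1/100}\}$.
\item[(2)] If $S\le(1-\delta)\log n-3$, then $\Delta_\delta(Q)\ge1-C(\log n)/n$.
\end{itemize}
\end{theorem}

Theorem \ref{th-intro} follows at once. More generally, for any rule $P$, repeated $P$-shuffles have a $\bigl((\log n)/h(P),(\log n)^{9/10}\bigr)$ cutoff, both in entropy per card and up to $\delta_nn$ cards for every admissible $(\delta_n)$. We have not tried to optimize the exponents.

\begin{example}
For two packs, the threshold is about $1.23\log_2n$ when $p=1/4$ or $3/4$, and about $2.13\log_2n$ when $p=1/10$ or $9/10$.
\end{example}

\begin{example}
Suppose there are $d$ packs, and each card falls from the same pack as the previous one with probability $p$, and otherwise from a uniformly chosen other pack. Then $h=-p\log p-(1-p)\log\frac{1-p}{d-1}$. The choice $p=1/d$ gives the $d$-shuffle of \cite{BD}, with threshold $\log_dn$.
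\end{example}

\begin{remark}
For clumpy shuffles the exceptional cards are easy to see. After $k$ inverse two-pack shuffles, on average $(n-1)p^k$ initially adjacent pairs have never been separated. If $p>1/2$ then $\log(1/p)<h$, so this number is still a positive power of $n$ at time $(\log n)/h$.
\end{remark}

\section{An application: randomized and continuous-time shuffling}
Now let the rule be chosen afresh before each shuffle, according to a fixed distribution on a finite set of rules, and let $h$ be the mean of $h(P)$. In the continuous-time version, shuffles occur at the points of a Poisson process of rate one.

\begin{theorem}\label{th-rand}
In discrete and in continuous time, the randomized shuffle has a $\bigl((\log n)/h,(\log n)^{9/10}\bigr)$ cutoff in entropy per card. It has the same cutoff up to $\delta_nn$ cards, for every admissible $(\delta_n)$.
\end{theorem}

\begin{example}
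Suppose the number $X$ of packs is random, bounded and at least $2$, and the letters are independent. This is a randomized riffle shuffle in the sense of \cite{CS}, and $h=\E\log X$. Its total variation cutoff, found in \cite{CS}, is at $3/2$ times our threshold. Theorem \ref{th-rand} also applies when the number of packs and the clumpiness are both random.
\end{example}

\section{Technical tools}
From now on $m=\log n$, the letters $c,C$ denote positive constants depending only on $\epsilon$, and $n$ is large in terms of $\epsilon$. For $P\in\Pe$ we have $d\le1/\epsilon$, $c\le h(P)\le\log d$, and
\begin{equation}\label{mixing}
|P^r(a,b)-1/d|\le(1-\epsilon)^r .
\end{equation}
A word has entropy $\log d+(n-1)h(P)$. Changing one letter of a word changes its probability by a factor of at most $\epsilon^{-2}$. Given all the other letters, a letter takes each value with probability at least $\epsilon^2$.

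An \emph{inverse} $P$-shuffle gives the letter $w_x$ to the card in position $x$ and sorts the cards by their letters, keeping cards with equal letters in order. Inverting a product of shuffles gives a product of inverse shuffles, with the rules in reverse order. This changes neither $D$ nor $S$. So it suffices to prove Theorem \ref{th-ent} for inverse shuffles.

\begin{lemma}\label{L:chain}
Let $Y$ and $Z=(Z(i))_{i\in I}$ be random variables with finitely many values. For $i\in I$ and $\rho\in[0,1]$, let $A=A_{i,\rho}$ contain each element of $I\setminus\{i\}$ independently with probability $\rho$, independently of $(Y,Z)$. Write $Z_A=(Z(j))_{j\in A}$. Then
\[
H(Z\mid Y)=\sum_{i\in I}\int_0^1H\bigl(Z(i)\mid Y,A,Z_A\bigr)\,d\rho .
\]
\end{lemma}

\begin{proof}
Give the indices independent uniform times in $[0,1]$, apply the chain rule in the order of these times, and average.
\end{proof}

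The next lemma is Marton's coupling argument \cite{Ma}, applied to permutations.

\begin{lemma}\label{L:marton}
For every distribution $Q$ on decks and every $\delta>0$, we have $\Delta_\delta(Q)\le\delta^{-1}\sqrt{2D(Q)/n}$.
\end{lemma}

\begin{proof}
Let $Q_x$ be the law of a deck whose first $x$ cards are distributed as under $Q$ and whose other cards are uniformly arranged. Let $\theta_x$ be the expected total variation distance between the conditional law under $Q$ of the $x$-th card, given the earlier ones, and the uniform law on the remaining cards. We can turn a sample of $Q_{x-1}$ into a sample of $Q_x$ by coupling the $x$-th cards optimally and making one transposition if they differ. Hence $Q_0=U_n$ and $Q_n=Q$ can be coupled so that they differ in at most $2\sum_x\theta_x$ positions on average. By Pinsker's inequality and the chain rule, $\sum_x\theta_x^2\le D(Q)/2$. The Cauchy--Schwarz and Markov inequalities finish the proof.
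\end{proof}

For distributions $\mu,\mu'$ on a finite set, put
\[
\JS(\mu,\mu')=H\Bigl(\frac{\mu+\mu'}2\Bigr)-\frac{H(\mu)+H(\mu')}2 .
\]
This divergence is convex in each argument, and it does not increase when the same map is applied to $\mu$ and $\mu'$.

\begin{lemma}[Morris {\cite[Section 2]{Mo}}]\label{L:morris}
There is an absolute constant $c_0>0$ such that, if $\mu$ is a distribution on a set of $r\ge2$ points and $U$ is uniform on that set, then $\JS(\mu,U)\ge c_0(\log r-H(\mu))/\log r$.
\end{lemma}

\begin{lemma}\label{L:meet}
Fix a sequence of rules in $\Pe$ and two cards at distance $g\ge1$. There is $j\le\lceil\log_2g\rceil+1$ such that the two cards are adjacent after $j$ inverse shuffles with probability at least $c/g$.
\end{lemma}

\begin{proof}
Consider one step with $d$ letters, starting from distance $G$. Call it good if the two cards get the same letter and their new distance is within $G^{2/3}$ of $G/d$. By (\ref{mixing}), the letters agree with probability at least $1/d-(1-\epsilon)^G$. In that case the new distance is the number of occurrences of that letter in an interval of length $G$. Each letter count in this interval has mean $G/d$ and variance at most $CG$. By Chebyshev's inequality, the step is good with probability at least $d^{-1}(1-CG^{-1/3})$.

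Let $d_1,d_2,\dots$ be the numbers of letters and put $g_r=g/(d_1\cdots d_r)$. Let $G_0$ be a large constant, and let $j_0\le\lceil\log_2g\rceil$ be the first index with $g_{j_0}\le G_0$. A good step multiplies the distance by $d^{-1}(1+O(G^{-1/3}))$, and $\sum_{r<j_0}g_r^{-1/3}\le CG_0^{-1/3}$. So, if $G_0$ is large enough, induction shows that the distance after $r\le j_0$ good steps lies in $[g_r/2,2g_r]$. It also shows that the first $j_0$ steps are all good with probability at least $1/(2d_1\cdots d_{j_0})\ge c/g$.

The distance is then at most $2G_0$. With probability at least $\epsilon^{2G_0+1}$, the next step gives the letter $1$ to both cards and the letter $2$ to all cards between them. This makes them adjacent.
\end{proof}

Let $\pi$ be a random deck, and fix a partition of the positions into intervals. The \emph{contents} of $\pi$ is the list of the sets of cards occupying these intervals. Let $r_x$ be the number of positions $y\le x$ in the interval containing $x$. Let $\mathcal F_x$ be generated by the contents and the cards $\pi(z)$, $z>x$. Given $\mathcal F_x$, there are $r_x$ candidates for $\pi(x)$, and we put $D_x=\log r_x-H(\pi(x)\mid\mathcal F_x)$. By the chain rule,
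\begin{equation}\label{split}
D(\pi)=D_{\rm cont}+\sum_xD_x ,
\end{equation}
where $D_{\rm cont}$ is the relative entropy of the contents with respect to those of a uniform deck.

\begin{lemma}\label{L:local}
Let $N\ge2$ and $\tau=\lceil\log_2N\rceil+2$. Let $\pi'$ be obtained from $\pi$ by $\tau$ inverse shuffles with rules in $\Pe$, independent of $\pi$. Then
\[
D(\pi')\le D(\pi)-\frac{c}{(\log N)^2}\sum_{x:\,r_x\le N}D_x .
\]
\end{lemma}

\begin{proof}
We first find fair coins inside one shuffle. Choose a uniform residue modulo $3$, and consider the pairs of positions $\{x,x+1\}$ with $x$ in that class. Given the letters in all other positions, these pairs are independent, and each takes each of its $d^2$ values with probability at least $\epsilon^3$. So the word can be generated by \emph{marking} each such pair independently with probability $2\epsilon^3$, filling each marked pair with $12$ or $21$ according to a fair coin, and filling the unmarked pairs from the residual laws.

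Exchanging two different letters in adjacent positions has the same effect on the sorted deck as exchanging the two cards. Hence, given everything but the coins, the shuffle swaps the cards of each marked pair with probability $1/2$ and then applies a fixed permutation.

Fix $j\le\tau$. Condition on the first $j-1$ shuffles and on everything in the $j$-th except its coins. Tracing the marked pairs back to their positions in $\pi$ gives a matching $\mathcal M_j$ of positions, independent of $\pi$. For a fixed matching $\mathcal M$, let $\pi^{\mathcal M}$ be obtained from $\pi$ by independent fair swaps along $\mathcal M$. By convexity of $D$, and because further shuffles do not increase it,
\begin{equation}\label{loc1}
D(\pi')\le\sum_{\mathcal M}\PP(\mathcal M_j=\mathcal M)\,D(\pi^{\mathcal M}).
\end{equation}

For $y\le x$ in the same interval, let $e(x,y)$ be the expected $\JS$ divergence between the conditional laws of $\pi(x)$ and $\pi(y)$ given $\mathcal F_x$. We claim that
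\begin{equation}\label{loc2}
D(\pi^{\mathcal M})\le D(\pi)-\sum e(x,y),
\end{equation}
where the sum is over the pairs $y<x$ of $\mathcal M$ that lie in a single interval. Perform the swaps of these pairs first, in increasing order of $x$; the remaining swaps cannot increase $D$. The swap of $y$ and $x$ lowers $D$ by exactly the $\JS$ divergence between the current deck and the same deck with these positions exchanged. Project both decks onto their contents and their cards in positions $z\ge x$. The earlier swaps have not changed the contents, the card in position $y$, or any card in a position $z\ge x$. So the divergence is at least $e(x,y)$, which proves (\ref{loc2}).

Suppose $r_x\le N$, and let $y<x$ lie in the same interval. Each adjacent pair is marked with probability $2\epsilon^3/3$, so Lemma \ref{L:meet} gives
\[
\sum_{j\le\tau}\PP(\{y,x\}\in\mathcal M_j)\ge\frac c{x-y}\ge\frac c{r_x}.
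\]
Average (\ref{loc1}) over $j\le\tau$ and use (\ref{loc2}). Since $e(x,x)=0$, we get
\[
D(\pi)-D(\pi')\ge\frac c\tau\sum_{x:\,r_x\le N}\frac1{r_x}\sum_{y}e(x,y),
\]
where $y$ runs over the $r_x$ positions $y\le x$ in the interval of $x$. The average over these $y$ of the conditional law of $\pi(y)$ is uniform on the $r_x$ candidates. By convexity and Lemma \ref{L:morris}, $r_x^{-1}\sum_ye(x,y)\ge c_0D_x/\log N$. The lemma follows.
\end{proof}

\section{The information in recent letters}\label{sec-info}
Let $\pi_0$ be the ordered deck, and let $\pi_t$ be the deck after $t$ inverse shuffles. The $t$-th rule has $d_t$ letters and entropy rate $h_t$. Put
\[
S_t=\sum_{r\le t}h_r,\qquad u(s,t)=\sum_{s<r\le t}\log d_r .
\]
We only consider times with $S_t\le2m$, so that $t\le Cm$. Let $Z_t(i)$ be the letter given to \emph{card} $i$ in step $t$. For $s\le t$, let
\[
Y_{s,t}(i)=\bigl(Z_t(i),Z_{t-1}(i),\dots,Z_{s+1}(i)\bigr),\qquad Y_{s,t}=(Y_{s,t}(i))_{i\le n}.
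\]
There are $e^{u(s,t)}$ possible strings, and $\pi_t$ lists the cards in lexicographic order of their strings. Our object of study is
\[
J(s,t)=n\,u(s,t)-H(Y_{s,t}),
\]
the relative entropy of $Y_{s,t}$ with respect to independent uniform strings. We use the parameters
\begin{gather*}
\gamma=\exp(-2m^{0.01}),\qquad M=\lceil m^{0.02}\rceil,\qquad K=m^{0.04},\qquad L=m^{0.15},\\
R=m^{0.28},\qquad\alpha=m^{-0.26},\qquad\eta=m^{-0.105}.
\end{gather*}
For large $n$ they satisfy
\begin{equation}\label{param}
\begin{gathered}
\epsilon^{-4(4M+1)}\le e^{K/4},\qquad2M\gamma^{-2M}e^{-K/4}\le\gamma^2,\\
(1-\epsilon)^M\le\gamma,\qquad e^{-\alpha R}\le\gamma,\qquad m^2e^{-R}\le\gamma .
\end{gathered}
\end{equation}

For the next two lemmas, fix $s<t$ and abbreviate
\[
Y=Y_{s,t-1},\qquad Z=Z_t,\qquad\pi=\pi_{t-1},\qquad d=d_t,\qquad h=h_t .
\]
Then $Z(\pi(x))=w_x$, where the word $w$ is independent of $(Y,\pi)$. Call two distinct cards \emph{neighbors}, and write $i\sim j$, if their positions in $\pi$ differ by at most $M$. Define
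\[
q_{ij}(y,z)=\PP(i\sim j\mid Y=y,\ Z=z),\qquad\text{so that}\qquad\sum_jq_{ij}(y,z)\le2M .
\]
Let $\Gamma$ be the random graph on the cards in which $i$ and $j$ are joined if $i\sim j$ and $q_{ij}(Y,Z)\ge e^{-K}$. Its edges are the pairs of neighbors that an observer of $(Y,Z)$ has a fair chance of guessing. Let $\nu$ be $n$ minus the number of connected components of $\Gamma$.

\begin{lemma}\label{L:new}
We have $J(s,t)-J(s,t-1)\le(\log d-h)\,\E\nu+Cn\gamma$.
\end{lemma}

\begin{proof}
The left side equals $n\log d-H(Z\mid Y)$, and we compute it with Lemma \ref{L:chain}. The values $\rho>1-\gamma$ contribute at most $n\gamma\log d$. So fix a card $i$ and $\rho\le1-\gamma$. Let $A=A_{i,\rho}$ be independent of everything else, and let $x$ be the position of $i$ in $\pi$. For a set $B$ of cards not containing $i$, put
\[
\ell(y,B,z)=\log\Bigl(d\;\PP\bigl(Z(i)=z(i)\mid Y=y,\ Z_B=z_B\bigr)\Bigr).
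\]
The conditional probability is at least $\epsilon^2$, so $|\ell|\le C$. We have to bound
\[
\log d-H\bigl(Z(i)\mid Y,A,Z_A\bigr)=\E\,\ell(Y,A,Z).
\]

\emph{Step 1: faint neighbors.} Let $W$ be the set of cards within distance $2M$ of $i$ in $\pi$, including $i$. Let $Z^*$ be obtained from $Z$ by giving the letter $1$ to all cards in $W$. Define
\[
F=\{j:\ j\sim i,\ q_{ij}(Y,Z^*)<e^{-K/2}\}.
\]
This set is a function of $Y$, $\pi$ and the letters outside $W$. For every value of $\pi$, changing one coordinate of $z$ changes $\PP(Z=z\mid Y,\pi)$ by a factor of at most $\epsilon^{-2}$. By Bayes' formula, it changes $q_{ij}(y,z)$ by a factor of at most $\epsilon^{-4}$. Since $|W|\le4M+1$, (\ref{param}) gives
\begin{align}
j\in F&\ \Longrightarrow\ q_{ij}(Y,Z)<e^{-K/4},\label{faint}\\
j\sim i,\ j\notin F&\ \Longrightarrow\ \{i,j\}\text{ is an edge of }\Gamma.\label{bright}
\end{align}

\emph{Step 2: the faint neighbors can be erased unnoticed.} Put $A'=A\setminus F$ and condition on $(Y,Z)$. Then $A$ and $F$ are independent. The law of $A'$ has density
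\[
B\longmapsto\E\bigl[\mathbf 1_{\{B\cap F=\emptyset\}}(1-\rho)^{-|F|}\bigm|Y,Z\bigr]
\]
with respect to the law of $A$. Let $F'$ be a conditionally independent copy of $F$. The second moment of this density is
\[
\E\bigl[(1-\rho)^{-|F\cap F'|}\bigm|Y,Z\bigr]\le1+\gamma^{-2M}\sum_j\PP(j\in F\mid Y,Z)^2 .
\]
We have $\PP(j\in F\mid Y,Z)\le q_{ij}(Y,Z)$, and by (\ref{faint}) this probability vanishes unless $q_{ij}(Y,Z)<e^{-K/4}$. So the sum is at most $2Me^{-K/4}$, and the second moment is at most $1+\gamma^2$. Hence $(Y,A,Z)$ and $(Y,A',Z)$ are within $\gamma$ in total variation, and
\begin{equation}\label{hide}
\E\,\ell(Y,A,Z)\le\E\,\ell(Y,A',Z)+C\gamma .
\end{equation}

\emph{Step 3: revealing the deck.} For a deterministic position $x$ and a set $X$ of other positions, put
\[
\varphi(x,X)=\log d-H(w_x\mid w_X).
\]
This function is nonnegative and increasing in $X$. Let $\mathcal H$ be generated by $Y$, $\pi$, $A$ and the letters outside $W$. The set $A'$ is $\mathcal H$-measurable. So is the set $X$ of positions of the neighbors of $i$ that belong to $A'$. Let $\mathcal G$ be generated by $\mathcal H$, the letters in $X$, and all letters at distance more than $M$ from $x$. Then $(Y,A',Z_{A'})$ is $\mathcal G$-measurable, and Gibbs' inequality gives
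\[
\E[\ell(Y,A',Z)\mid\mathcal G]\le\log d-\psi,
\]
where $\psi\in[0,\log d]$ is the entropy of the conditional law of $w_x$ given $\mathcal G$.

Let $X^+$ consist of $X$ and those of the positions $x\pm(M+1)$ that exist. By the Markov property, $\psi$ is the entropy of the law of $w_x$ given the observed letters in $X^+$. Given $\mathcal H$, the word is conditioned only on letters at distance more than $2M$ from $x$. By (\ref{mixing}), the conditional law of the letters within distance $M+1$ of $x$ is therefore within $C\gamma$ of the stationary law in total variation. Thus
\[
\E[\log d-\psi\mid\mathcal H]\le\varphi(x,X^+)+C\gamma .
\]
The letter at $x+M+1$ matters only if $X$ has no point beyond $x$. In that case, by (\ref{mixing}), it changes the conditional probabilities of $w_x$ by a factor $1+O(\gamma)$. The same holds on the other side. So $\varphi(x,X^+)\le\varphi(x,X)+C\gamma$.

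Let $\mathcal C(i)$ be the component of $i$ in $\Gamma$. By (\ref{bright}), $X$ is contained in the set $\pi^{-1}(A\cap\mathcal C(i))$ of positions of the cards of $A\cap\mathcal C(i)$. Together with (\ref{hide}), this gives
\begin{equation}\label{onecard}
\E\,\ell(Y,A,Z)\le\E\,\varphi\bigl(x,\pi^{-1}(A\cap\mathcal C(i))\bigr)+C\gamma .
\end{equation}

\emph{Step 4: summation.} The set $A$ is independent of $(\pi,\Gamma)$, and $\varphi$ is a deterministic function. Fix $(\pi,\Gamma)$ and a component of $\Gamma$, occupying a set $V$ of positions. Average $\varphi$ over $A$, integrate over $\rho\in[0,1]$, and sum over the cards of the component. By Lemma \ref{L:chain}, the result is $|V|\log d-H(w_V)$, where the entropy is computed for the stationary word and the fixed set $V$.

Reading $w_V$ from left to right, the first letter has entropy $\log d$, and each later letter has conditional entropy at least $h$. So the component contributes at most $(|V|-1)(\log d-h)$. Summing over components gives $(\log d-h)\nu$, and the lemma follows from (\ref{onecard}).
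\end{proof}

\begin{lemma}\label{L:old}
Let $s'<s$ and $L'=u(s',s)$. Suppose that $L\le L'\le2L$ and $u(s',t-1)\le m-R$. Then
\[
(L'-2K)\,\E\nu\le J(s',t)-J(s,t)+Cn\gamma .
\]
\end{lemma}

\begin{proof}
Since $Y_{s,t}=(Z,Y)$, we have $J(s',t)-J(s,t)=nL'-H(Y_{s',s}\mid Y,Z)$. We bound the last entropy by encoding $Y_{s',s}$.

The cards sharing a value of $Y_{s',t-1}$ form an interval of $\pi$, and there are at most $ne^{-R}$ such intervals. Hence at most $M^2ne^{-R}$ edges of $\Gamma$ join different intervals. Delete these edges, and choose a rooted spanning forest of the remaining graph by some fixed rule. It has $\nu'\ge\nu-M^2ne^{-R}$ edges, and $Y_{s',s}$ is constant on each of its trees. So $Y_{s',s}$ is determined by the following description: for each root $i$ give $Y_{s',s}(i)$, and for each other card give its parent.

Given $(Y,Z)$, a card $i$ has at most $2Me^K$ possible parents, namely the cards $j$ with $q_{ij}(Y,Z)\ge e^{-K}$. Assign the weight $e^{-K/2}/(2Me^K)$ to each of them. Assign the weight $(1-e^{-K/2})e^{-L'}$ to each of the $e^{L'}$ strings that $i$ may carry as a root. For each card these weights sum to at most $1$, so their product over the cards is a subprobability on descriptions. The negative logarithm of the weight is at most $2K$ for a parent and at most $L'+2e^{-K/2}$ for a root. By Gibbs' inequality,
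\[
H(Y_{s',s}\mid Y,Z)\le nL'-(L'-2K)\,\E\nu'+2ne^{-K/2}.
\]
The lemma now follows from (\ref{param}).
\end{proof}

Together, the two lemmas say that $J$ obeys a transport inequality. We solve it in the next proposition. Put
\[
v_t=\min\{S_t-\eta t,\ m-R\}-2L .
\]

\begin{proposition}\label{P:front}
There is $C_1=C_1(\epsilon)$ such that, whenever $s\le t$ and $u(s,t)\le m$,
\[
J(s,t)\le nm\exp\{\alpha(u(s,t)-v_t)\}+C_1tn\gamma .
\]
\end{proposition}

\begin{proof}
We use induction on $t$ and, for fixed $t$, on increasing $s$. The claim is trivial if $s=t$. It is also trivial if $u(s,t)\ge v_t$, because $J(s,t)\le nu(s,t)\le nm$.

So assume $s<t$ and $u(s,t)<v_t$. Since $u(0,t)\ge S_t$, we have $u(0,s)>S_t-v_t\ge2L$. Let $s'$ be the largest index with $L'=u(s',s)\ge L$. Then $L'\le2L$ and $u(s',t)\le m-R$, so Lemma \ref{L:old} applies. Put $g=\log d_t-h_t\in[0,C]$ and $\kappa=g/(L'-2K)$. Lemmas \ref{L:new} and \ref{L:old} give
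\begin{equation}\label{transport}
(1+\kappa)J(s,t)\le J(s,t-1)+\kappa J(s',t)+C_1n\gamma ,
\end{equation}
and this fixes the constant $C_1$.

Write $\Phi=nm\exp\{\alpha(u(s,t)-v_t)\}$. Since $h_t\ge\eta$, we have $v_t-v_{t-1}\le h_t-\eta$. The induction hypothesis therefore gives
\[
J(s,t-1)\le\Phi e^{-\alpha(g+\eta)}+C_1(t-1)n\gamma,\qquad J(s',t)\le\Phi e^{\alpha L'}+C_1tn\gamma .
\]
Inserting these bounds in (\ref{transport}), we see that it suffices to check
\[
\kappa(e^{\alpha L'}-1)\le1-e^{-\alpha(g+\eta)}.
\]
Because $\alpha L=K/L=m^{-0.11}$, the left side is $\alpha g(1+O(m^{-0.11}))$. The right side is $\alpha(g+\eta)(1-O(\alpha))$. Since $g$ is bounded and $\eta=m^{-0.105}$, the inequality holds for large $n$.
\end{proof}

\section{Proof of Theorem \ref{th-ent}}
We keep the notation of Section \ref{sec-info}. Suppose $v_t\ge R$, and let $s$ be the smallest index with $u(s,t)\le v_t-R$. Write $u=u(s,t)$. Since $u(0,t)\ge S_t>v_t-R$, we have $s\ge1$, and so
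\begin{equation}\label{choice}
v_t-R-C\le u\le v_t-R\le m-2R .
\end{equation}
Let $\Xi=(n_y)$ be the list of the numbers of cards carrying each possible string $y$ in $Y_{s,t}$. Proposition \ref{P:front} and (\ref{param}) give
\begin{equation}\label{small}
J(s,t)\le Cmn\gamma,\qquad H(\Xi)\le e^u\log(n+1)\le n\gamma .
\end{equation}

\medskip\noindent{\bf Proof of part (1).}
The entropy of the deck is at most that of the words, which is at most $nS+Ck$. If $S\le m$, then $k\le Cm$, and hence $D(Q)\ge n(m-S)-n-Cm$. If $S>m$, the lower bound is trivial.

For the upper bound, we may assume $S\le2m$, since $D(\pi_t)$ is nonincreasing. Take $t=k$ and suppose first that $v_t\ge R$. The pair $(\pi_t,\Xi)$ determines $Y_{s,t}$, so $H(\pi_t)\ge nu-J(s,t)-H(\Xi)$. By (\ref{choice}) and (\ref{small}),
\[
D(\pi_t)\le n(m-v_t+R+C).
\]
This bound is trivially true when $v_t<R$. Finally,
\[
m-v_t\le(m-S_t)_++\eta t+R+2L\le(m-S_t)_++Cm^{0.895}.
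\]
This proves (1).\hfill$\Box$

\medskip\noindent{\bf Proof of part (2).}
Let $t_0$ be the first time with $S_{t_0}\ge m+\frac12m^{0.9}$. Consider a time $t\ge t_0$ with $S_t\le2m$. Then $v_t=m-R-2L$. Choose $s$ as above, and let $\mu=ne^{-u}$ be the average number of cards per string. By (\ref{choice}), $\mu\le Ce^{2R+2L}$, so $N=\lceil e^{3R}\rceil$ satisfies $N\ge e^2\mu$.

Let $b=\sum_yn_y\mathbf 1_{\{n_y>N\}}$. We first show that $b$ is small. Given $\Xi$, the number of possible values of $Y_{s,t}$ is a multinomial coefficient. Therefore $H(Y_{s,t})\le H(\Xi)+\E\sum_yn_y\log(n/n_y)$. As $\sum_yn_y=\sum_y\mu=n$, this can be written as
\[
\E\sum_y\Bigl(n_y\log\frac{n_y}\mu-n_y+\mu\Bigr)\le J(s,t)+H(\Xi).
\]
Each summand is nonnegative, and it is at least $n_y$ when $n_y\ge e^2\mu$. By (\ref{small}),
\begin{equation}\label{big}
\E b\le Cmn\gamma .
\end{equation}

Now condition on $\Xi$. The cards with equal strings then occupy deterministic intervals of $\pi_t$, and the contents of these intervals carry the same information as $Y_{s,t}$. Let $\bar D$ be the expected relative entropy of the conditional law of $\pi_t$. Then $\bar D\le D(\pi_t)+H(\Xi)$.

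Apply (\ref{split}) to this conditional law. Independent uniform strings, conditioned on $\Xi$, give uniform contents. So the chain rule for relative entropy shows that $\E D_{\rm cont}\le J(s,t)$. Also, each $D_x$ is at most $m$, and at most $b$ positions have $r_x>N$. Hence
\[
\E\sum_{x:\,r_x\le N}D_x\ge\bar D-J(s,t)-m\,\E b .
\]
The later shuffles are independent of $(\pi_t,\Xi)$, so Lemma \ref{L:local} applies conditionally on $\Xi$. It does so with $\tau\le CR$ and with a contraction constant $\beta=c/R^2$. Using convexity of $D$, then (\ref{small}) and (\ref{big}), we obtain
\begin{equation}\label{contract}
D(\pi_{t+\tau})\le\bar D-\beta\bigl(\bar D-J(s,t)-m\,\E b\bigr)\le(1-\beta)D(\pi_t)+Cm^2n\gamma .
\end{equation}

Starting from $t_0$, apply (\ref{contract}) $j=\lceil\beta^{-1}\log(1/\gamma)\rceil$ times. This uses $j\tau\le CR^3m^{0.01}=Cm^{0.85}$ shuffles. Therefore $S_{t_0+j\tau}<m+m^{0.9}\le S$, and $t_0+j\tau\le k$. Since $D(\pi_{t_0})\le nm$, we conclude that
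\[
D(\pi_k)\le nm(1-\beta)^j+C\beta^{-1}m^2n\gamma\le Cm^3n\gamma\le n\exp(-m^{0.01}).
\]
This proves (2).\hfill$\Box$

\section{Proofs of Theorems \ref{th-coup} and \ref{th-rand}}

\noindent{\bf Proof of Theorem \ref{th-coup}.}
Part (1) follows from Theorem \ref{th-ent}(2) and Lemma \ref{L:marton}.

For (2), note that $k\le Cm$. The negative logarithm of the probability of the $k$ words has mean at most $nS+Ck$. By (\ref{mixing}), its variance is at most $Cnk$. So, except with probability $Cm/n$, the observed sequence of words has probability at least $e^{-nS-n}$. There are at most $e^{nS+n}$ such sequences. Let $T$ be the set of decks they produce, so that $Q(T)\ge1-Cm/n$.

Let $T^+$ be the set of decks that differ from some member of $T$ in at most $\delta n$ positions. Each deck has at most $n^{\delta n}$ such modifications, and $n!\ge e^{nm-n}$. Hence
\begin{equation}\label{count}
U_n(T^+)\le\exp\{nS+2n-(1-\delta)nm\}\le e^{-n}.
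\end{equation}
In any coupling, the two decks differ in more than $\delta n$ positions with probability at least $Q(T)-U_n(T^+)$. This proves (2).\hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{th-rand}.}
Here constants may depend on the distribution of the rules and on the fixed real number $r$. Put $t=m/h+rm^{0.9}$. Let $\mathbf P$ be the list of rules used up to time $t$, and let $S$ be the sum of their entropy rates. By Chernoff's bound, in discrete or continuous time, there is an event of probability at least $1-Ce^{-cm^{0.8}}$ on which $\mathbf P$ has length at most $Cm$ and $|S-th|\le m^{0.9}$. Call the lists in this event typical.

If $rh\ge2$, every typical list satisfies the hypothesis of Theorem \ref{th-ent}(2). By convexity,
\[
D(Q_n^t)\le n\exp(-m^{0.01})+Cnme^{-cm^{0.8}}\le2n\exp(-m^{0.01}).
\]
Thus $D(Q_n^t)/n\to0$. By Lemma \ref{L:marton}, $\Delta_{\delta_n}(Q_n^t)\to0$ for every admissible $(\delta_n)$.

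If $rh\le-3$, every typical list has $S\le m-2m^{0.9}\le(1-\delta_n)m-3$. There are at most $e^{Cm}$ typical lists. Take the union of their sets $T$ from the preceding proof. It has $Q_n^t$-probability tending to $1$, while by (\ref{count}) the union of the sets $T^+$ has uniform measure at most $e^{Cm-n}$. So $\Delta_{\delta_n}(Q_n^t)\to1$. Finally,
\[
H(Q_n^t)\le H(\mathbf P)+n\,\E S+Cm\le nth+Cm ,
\]
so that $D(Q_n^t)/n\ge3m^{0.9}-2\to\infty$.\hfill$\Box$

\end{document}
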